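\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\sHom}{\underline{\mathsf{Hom}}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Coker}{\mathsf{Coker}}
\DeclareMathOperator{\Tr}{\mathsf{Tr}}
\DeclareMathOperator{\tors}{\mathsf{tors}}
\DeclareMathOperator{\depth}{\mathsf{depth}}
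\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\LT}{L_{\mathsf{Tor}}}
\newcommand{\LF}{L^{\mathsf{fin}}_{\mathsf{Tor}}}

\title{Wild Tor-pairs and cotilting classes of cocountable type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the classification of $\Tor$-pairs is wild over every commutative noetherian ring of Krull dimension at least two. This settles a problem of G\"obel and Trlifaj in the negative for all such rings. The proof realises tensor products over any countably generated algebra inside a first $\Tor$-group. We also prove that, over an arbitrary ring, every definable class which contains the ring and is closed under extensions is the $\Tor$-orthogonal of a set of countably presented modules. In particular, all cotilting classes are of cocountable type.
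\end{abstract}
\maketitle

\section{Introduction}

The modules over a commutative noetherian ring can seldom be listed, but many natural classes of modules can. Tilting and cotilting classes \cite{AHPST14}, and resolving subcategories of finitely generated modules of finite projective dimension \cite{DT15}, are all parametrised by data on the prime spectrum. It is tempting to expect the same of $\Tor$-pairs, the pairs of classes that are each other's orthogonal with respect to $\Tor_1$. They form a set over any ring, and over a Dedekind domain they correspond to the sets of maximal ideals \cite[Theorem 16.29]{GT12}. G\"obel and Trlifaj asked for a characterisation over every commutative noetherian ring \cite[\S 16.5, 3.]{GT12}.

Progress on this problem has come from the hereditary case, in which the higher $\Tor$-groups vanish too. Herbera, Hrbek and Le Gros classified the hereditary $\Tor$-pairs generated by modules of finite flat dimension by integer-valued functions on the spectrum \cite[Theorem 4.17]{HHLG24}, and later extended this to schemes \cite{HHLG26}. Over a regular ring their theorem covers all hereditary pairs. One might hope that little else exists there, because for finitely generated modules the vanishing of $\Tor_1$ forces that of all higher $\Tor$-groups \cite{Aus61,Lic66}. For the same reason, the classical wildness of finite length modules over $k[x,y]$ \cite{GP69} is invisible to the vanishing of $\Tor_1$, which detects only whether two such modules have disjoint supports.

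We show that the general problem is nevertheless wild as soon as the dimension is at least two. Given elements $x,y$ of a commutative ring $R$ and any countably generated $R$-algebra $\Lambda$, we construct functors $F$ and $G$, from right and from left $\Lambda$-modules to $R$-modules, with a natural isomorphism
\[
\Tor_1^R(FM,GN)\cong H^2_{(x,y)}(M\otimes_\Lambda N),
\]
see Theorem~\ref{T:formula}. The algebra $\Lambda$ need not be commutative or noetherian. For example, $\Tor_1$ over $\Zbb[x,y]$ functorially encodes $\Tor_1$ over every countable ring (Corollary~\ref{C:universal}).

The consequences for the problem of G\"obel and Trlifaj are drawn in Theorem~\ref{T:main}. If $R$ is noetherian of dimension at least two, then its lattice of $\Tor$-pairs has as a complete subquotient the lattice of torsion classes of \emph{every} finite-dimensional algebra over a suitable field. It is therefore not even modular. There are at least $2^{2^{\aleph_0}}$ $\Tor$-pairs, which for countable $R$ is the upper bound of \cite[Corollary 6.24]{GT12} and exceeds the number of integer-valued functions on the spectrum. Moreover, some cotorsion pair cogenerated by a pure-injective module does not come from a $\Tor$-pair. For normal rings this gives an exact dichotomy, Corollary~\ref{C:normal}. We do not treat singular rings of dimension at most one. The closest earlier result we know of concerns $\Ext$: every poset embeds in the lattice of cotorsion pairs of abelian groups \cite{GSW01}. That phenomenon has no counterpart for $\Tor$-pairs of abelian groups.

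Our second result is positive and holds over all rings. Tilting classes are always of finite type \cite{BS07}, whereas cotilting classes need not be of cofinite type \cite{Baz07}. Bazzoni proved that over a valuation domain they are still constituents of $\Tor$-pairs \cite[Theorem 6.11]{Baz15}. It was asked in \cite[Remark 2.8]{HHLG24} whether a cotilting class over any ring is of cocountable type, that is, $\Tor$-orthogonal to a set of countably presented modules. Theorem~\ref{T:definable} proves this, and does so for every definable class which contains the ring and is closed under extensions. The strategy of factoring morphisms in an idempotent ideal to form telescopes comes from the work of Krause on smashing localisations \cite{Kra05} and of \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek on the countable telescope conjecture \cite{SS08}. Saor\'{\i}n and \v{S}\v{t}ov\'{\i}\v{c}ek classified definable coaisles by such ideals \cite{SaS23}. Our proof takes place in the module category and needs no closure under syzygies or shifts.

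Section~\ref{s:background} fixes notation, and Section~\ref{s:prelim} contains two elementary lemmas. The functors $F$ and $G$ are constructed in Section~\ref{s:main}, where we prove the wildness theorem, and Section~\ref{s:normal} specialises it to normal rings. In Section~\ref{s:fg} we show that, for algebras over a field with a prime of depth at least four, finitely generated modules already generate a wild family of $\Tor$-pairs. Section~\ref{s:countable}, on definable classes, depends only on Section~\ref{s:background}.

\section{Background}\label{s:background}

Rings are associative and unital. We follow the notation of \cite{HHLG24} and refer to \cite{GT12} for cotorsion pairs and cotilting modules.

\subsection{$\Tor$-pairs}
For a class $\Xcal$ of right $R$-modules, $\Xcal^{\top_1}$ is the class of left modules $N$ with $\Tor_1^R(X,N)=0$ for all $X\in\Xcal$, and $\Xcal^\top$ is defined by the vanishing of $\Tor_i^R$ for all $i>0$. The symbols ${}^{\top_1}\Xcal$, ${}^{\perp_1}\Xcal$ and ${}^\perp\Xcal$ have the analogous meanings, with $\perp$ referring to $\Ext$.

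A \emph{$\Tor$-pair} is a pair $(\Ecal,\Ccal)^\top$ with $\Ecal={}^{\top_1}\Ccal$ and $\Ccal=\Ecal^{\top_1}$. It is \emph{hereditary} if $\Ccal=\Ecal^\top$, and it is \emph{generated} by $\Xcal$ if $\Ccal=\Xcal^{\top_1}$. Both constituents contain $R$ and are closed under extensions and direct limits. Ordered by their first component, the $\Tor$-pairs form a complete lattice $\LT(R)$. Meets are computed by intersecting first components, and joins by intersecting second components.

If $R$ is noetherian, we write $\LF(R)$ for the complete lattice of $\Tor$-pairs generated by finitely generated modules. Its joins are those of $\LT(R)$. The meet of a family is generated by the finitely generated modules common to all first components.

Let $Y$ be an $R$-$\Lambda$-bimodule and $J$ an injective right $\Lambda$-module. Then $\Hom_\Lambda(Y,J)$ is a pure-injective $R$-module, and
\begin{equation}\label{e:duality}
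\Ext^i_R(X,\Hom_\Lambda(Y,J))\cong\Hom_\Lambda(\Tor_i^R(X,Y),J)
\end{equation}
for every right $R$-module $X$ \cite[Lemma 2.16]{GT12}. Taking character modules, we see that each constituent of a $\Tor$-pair is the left-hand class of a cotorsion pair cogenerated by pure-injective modules. Such a cotorsion pair is said to \emph{come from} a $\Tor$-pair.

\subsection{Definable classes}\label{ss:definable}
A class $\Dcal$ of left $R$-modules is \emph{definable} if it is closed under products, direct limits and pure submodules. We use two standard facts \cite[\S\S 3.4 and 10.2]{Pre09}. First, every module $B$ has a \emph{$\Dcal$-preenvelope}, a map $B\to D$ with $D\in\Dcal$ through which every map from $B$ to a module of $\Dcal$ factors. Second, $\Dcal$ is the common kernel of a set of finitely presented functors. In other words, there is a set $\Hcal$ of maps between finitely presented modules such that
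\[
\Dcal=\{N\mid \Hom_R(h,N)\text{ is surjective for all }h\in\Hcal\}.
\]
If $C$ is an $n$-cotilting module, then the \emph{$n$-cotilting class} ${}^\perp C$ is definable \cite{Baz03,Sto06}. It contains the projective modules and the $n$-th syzygies of all modules, and it is closed under extensions and syzygies.

\subsection{Transposes}\label{ss:transpose}
Write $\sHom_R(B,N)$ for $\Hom_R(B,N)$ modulo the maps that factor through a projective module. Let $P_1\to P_0\to B\to0$ be a presentation by finitely generated projective left modules, put $(-)^\vee=\Hom_R(-,R)$, and let $\Tr B=\Coker(P_0^\vee\to P_1^\vee)$. The exact sequence $0\to B^\vee\to P_0^\vee\to P_1^\vee\to\Tr B\to0$ gives
\begin{equation}\label{e:transpose}
\Tor_1^R(\Tr B,N)\cong\Coker\big(B^\vee\otimes_RN\to\Hom_R(B,N)\big)=\sHom_R(B,N).
\end{equation}
This isomorphism is natural with respect to morphisms of presentations.

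\subsection{Local cohomology}
Let $R$ be commutative and $x,y\in R$. For an $R$-module $X$ we abbreviate
\[
H(X)=H^2_{(x,y)}(X)=\Coker(X_x\oplus X_y\to X_{xy})\cong X\otimes_RH(R).
\]
If $R$ is noetherian and local, $x,y$ is a system of parameters and $X$ is finitely generated, then $H(X)\neq0$ exactly when $\dim X=2$ \cite[Theorem 3.5.7]{BH98}.

\subsection{Torsion pairs}
Let $\Delta$ be a finite-dimensional algebra over a field $K$. We write $\tors\Delta$ for the complete lattice of torsion pairs $(\Tcal,\Fcal)$ in the category of finite-dimensional right $\Delta$-modules, ordered by the torsion class $\Tcal$; see \cite{DIRRT23}. The join of a family $(\Tcal_j,\Fcal_j)$ has torsion-free class $\bigcap\Fcal_j$, and its torsion class consists of the modules with a finite filtration by modules in $\bigcup\Tcal_j$. Meets are described dually. With $D=\Hom_K(-,K)$, we have $X\otimes_\Delta DY\cong D\Hom_\Delta(X,Y)$.

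A complete lattice $L'$ is a \emph{complete subquotient} of a complete lattice $L$ if some subset of $L$, closed under arbitrary joins and meets, has a surjection onto $L'$ preserving them.

\section{Preliminary results}\label{s:prelim}

\subsection{Tensor products and graphs}\label{ss:graphs}
Encoding operators by their graphs is a classical device, see for instance \cite{Bre67}. We need a version for tensor products.

Let $R$ be commutative and $\Lambda$ an $R$-algebra. Fix a generating set of the algebra which contains $0$ and $1$, and let $I$ be this set together with a symbol $\infty$. For a right $\Lambda$-module $M$ and a left $\Lambda$-module $N$, put $V=M\oplus M$ and $V'=N\oplus N$, and for $a\in I\setminus\{\infty\}$ set
\begin{align*}
V_a&=\{(m,ma)\mid m\in M\}, & V_\infty&=0\oplus M,\\
V'_a&=\{(n,an)\mid n\in N\}, & V'_\infty&=0\oplus N.
\end{align*}
Each $V_i$ is an $R$-direct summand of $V$. Both $V_i$ and $V/V_i$ are naturally isomorphic to $M$ as $R$-modules, and $V=V_0+V_\infty$. The same holds for $V'$.

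\begin{lemma}\label{L:graphs}
There is a natural isomorphism
\[
(V\otimes_RV')\Big/\sum_{i\in I}V_i\otimes_RV'_i\cong M\otimes_\Lambda N.
\]
\end{lemma}
\begin{proof}
Write $V\otimes_RV'$ as the sum of four copies of $M\otimes_RN$, indexed by the pairs $(r,s)$ with $r,s\in\{1,2\}$. The indices $0$ and $\infty$ kill the copies $(1,1)$ and $(2,2)$. In the remaining two copies, $(m,ma)\otimes(n,an)$ has components $(m\otimes an,\,ma\otimes n)$. Thus $a=1$ kills the diagonal, and taking the difference of the components identifies the quotient with $M\otimes_RN$. The other indices impose $m\otimes an=ma\otimes n$ for all generators $a$, and hence for all $a\in\Lambda$.
\end{proof}

\subsection{Transfer of lattices}
The next lemma turns a statement about the vanishing of $\Tor_1$ into one about joins and meets.

\begin{lemma}\label{L:transfer}
Let $R$ be a commutative noetherian ring and $\Delta$ a finite-dimensional algebra. Suppose that each finite-dimensional right $\Delta$-module $X$ is assigned non-empty classes $\Phi(X)$ and $\Psi(X)$ of $R$-modules, with $\Phi(0)=\Psi(0)=\{0\}$, such that the following hold.
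\begin{enumerate}
\item[(a)] For $P\in\Phi(X)$ and $Q\in\Psi(Y)$, we have $\Tor_1^R(P,Q)=0$ if and only if $\Hom_\Delta(X,Y)=0$.
\item[(b)] For each exact sequence $0\to X'\to X\to X''\to0$, every module in $\Phi(X)$ is an extension, in one order or the other, of a module in $\Phi(X')$ and a module in $\Phi(X'')$. The same holds for $\Psi$.
\end{enumerate}
Then $\tors\Delta$ is a complete subquotient of $\LT(R)$. If all $\Phi(X)$ consist of finitely generated modules, it is also a complete subquotient of $\LF(R)$.
\end{lemma}
\begin{proof}
Call $(\Ecal,\Ccal)^\top$ \emph{adapted} to a torsion pair $(\Tcal,\Fcal)$ if $\Phi(\Tcal)\subseteq\Ecal$ and $\Psi(\Fcal)\subseteq\Ccal$. If it is also adapted to $(\Tcal',\Fcal')$, then (a) gives $\Hom_\Delta(\Tcal,\Fcal')=0=\Hom_\Delta(\Tcal',\Fcal)$, so the two torsion pairs are equal. By (a) again, the $\Tor$-pair generated by $\Phi(\Tcal)$ is adapted to $(\Tcal,\Fcal)$. We thus have a surjection onto $\tors\Delta$ from the set of adapted $\Tor$-pairs in the lattice under consideration.

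Let $(\Ecal_j,\Ccal_j)^\top$ be adapted to $(\Tcal_j,\Fcal_j)$. The second component of their join is $\bigcap\Ccal_j$, which contains $\Psi(\bigcap\Fcal_j)$. The first component contains every $\Phi(\Tcal_j)$ and is closed under extensions, so by (b) it contains $\Phi(\bigvee\Tcal_j)$. Hence the join is adapted to the join.

In either lattice, the first component of the meet contains $\Phi(\bigcap\Tcal_j)$. Its second component contains every $\Ccal_j$, and so by (b) it contains $\Psi(Y)$ whenever $Y$ has a finite filtration by modules in $\bigcup\Fcal_j$. Hence the meet is adapted to the meet.
\end{proof}

\section{The main construction}\label{s:main}

Throughout this section $R$ is a commutative ring and $x,y\in R$. Let $\Lambda$ be a countably generated $R$-algebra, and use the notation of \S\ref{ss:graphs} with $I$ countable. Fix a sequence $i(0),i(1),\dots$ in which each element of $I$ occurs infinitely often. For $n\geq0$ consider the fractions
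\[
h_n=\frac{y^{n^2}}{x^{n^2}},\qquad g_n=\frac{y^{n^2}}{x^{(n+1)^2}},\qquad
h'_n=\frac{x^{n^2}}{y^{n^2}},\qquad g'_n=\frac{x^{n^2}}{y^{(n+1)^2}}.
\]

\begin{dfn}\label{D:FG}
For a right $\Lambda$-module $M$ and a left $\Lambda$-module $N$, define submodules of the localisations $V_x$ and $V'_y$ by
\[
T=\sum_{n\geq0}\big(h_nV+g_nV_{i(n)}\big),\qquad
T'=\sum_{n\geq0}\big(h'_nV'+g'_nV'_{i(n)}\big),
\]
and put $FM=V_x/T$ and $GN=V'_y/T'$.
\end{dfn}

The module $FM$ is the cokernel of a natural map $M^{(\omega)}\to(M\oplus M)_x$. Therefore $F$ is an $R$-linear functor which preserves colimits, and so is $G$. The summands $h_nV$ show that $T_x=V_x$ and $T_y=V_{xy}$. Consequently each element of $FM$ is killed by a power of $x$ and by a power of $y$. The same holds for $GN$.

The exponents are chosen so that, among the products of a generating fraction of $T$ with one of $T'$, only the $g_ng'_n$ have both exponents negative. In this way $V_i$ interacts only with $V'_i$.

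\begin{theorem}\label{T:formula}
There is an isomorphism, natural in $M$ and $N$,
\[
\Tor_1^R(FM,GN)\cong H^2_{(x,y)}(M\otimes_\Lambda N).
\]
\end{theorem}
\begin{proof}
The modules $\Tor_j^R(V_x,GN)$ vanish for all $j\geq0$, as they are $x$-torsion and $x$ acts invertibly on them. Hence
\[
\Tor_1^R(FM,GN)\cong T\otimes_RGN\cong\Coker\big(T\otimes_RT'\to T\otimes_RV'_y\big).
\]
Put $W=V\otimes_RV'$. Since $T_y=V_{xy}$, we have $T\otimes_RV'_y\cong W_{xy}$. Let $U\subseteq W_{xy}$ be the image of $T\otimes_RT'$, and let $U_0$ be the image of $W_x\oplus W_y$. We claim that
\begin{equation}\label{e:image}
U=U_0+\sum_{i\in I}(V_i\otimes_RV'_i)_{xy}.
\end{equation}
Granting this, $W_{xy}/U$ is $H$ applied to $W/\sum V_i\otimes_RV'_i$, and Lemma~\ref{L:graphs} finishes the proof.

We have $g_ng'_m=x^{m^2-(n+1)^2}y^{n^2-(m+1)^2}$. The exponent of $x$ is non-negative if $m>n$, and that of $y$ is non-negative if $m<n$. As $h_n$ and $h'_m$ are multiples of $g_n$ and $g'_m$, the product of the $n$-th summand of $T$ with the $m$-th summand of $T'$ lies in $U_0$ whenever $m\neq n$. For $m=n$, with $e=2n+1$ and $i=i(n)$, this product is the image of
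\[
W+x^{-e}(V_i\otimes_RV')+y^{-e}(V\otimes_RV'_i)+(xy)^{-e}(V_i\otimes_RV'_i).
\]
This proves the inclusion $\subseteq$ in \eqref{e:image}. Each $i$ occurs with arbitrarily large $e$, so $U$ contains the images of $(V_i\otimes_RV')_x$, $(V\otimes_RV'_i)_y$ and $(V_i\otimes_RV'_i)_{xy}$ for all $i$. Since $V=V_0+V_\infty$ and $V'=V'_0+V'_\infty$, the other inclusion follows.
\end{proof}

As a first application, a polynomial ring in two variables sees the functor $\Tor_1$ of every countable ring.

\begin{cor}\label{C:universal}
Let $A$ be a commutative ring, for example $\Zbb$, and let $\Gamma$ be a countable $A$-algebra. There are additive functors $\widetilde F$ and $\widetilde G$, from right and from left $\Gamma$-modules to $A[x,y]$-modules, which preserve direct limits and admit a natural $A$-linear isomorphism
\[
\Tor_1^{A[x,y]}(\widetilde FM,\widetilde GN)\cong\Tor_1^\Gamma(M,N)^{(\omega)}.
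\]
\end{cor}
\begin{proof}
Let $C_0,C_1,\dots$ represent the finitely presented right $\Gamma$-modules. Let $\Lambda_0$ be the countably generated $A$-algebra obtained by adjoining a unit to $\bigoplus_{j,l}\Hom_\Gamma(C_j,C_l)$. Then $M_0=\bigoplus_j\Hom_\Gamma(C_j,M)$ is a right $\Lambda_0$-module and $N_0=\bigoplus_j\Tor_1^\Gamma(C_j,N)$ is a left one.

Consider the evaluation map $M_0\otimes_{\Lambda_0}N_0\to\Tor_1^\Gamma(M,N)$. It is bijective for $M=C_j$, because then $M_0=e_j\Lambda_0$, where $e_j$ is the identity of $C_j$. Both sides preserve direct limits in $M$, so it is always bijective. Now take $\Lambda=\Lambda_0[x,y]$, $\widetilde FM=F(M_0[x,y])$ and $\widetilde GN=G(N_0[x,y])$. Since $H(A[x,y])\cong A^{(\omega)}$, Theorem~\ref{T:formula} gives the result.
\end{proof}

To apply Lemma~\ref{L:transfer} we need $F$ and $G$ to preserve some exact sequences. This is arranged by extending scalars to a ring on which $x,y$ is a regular sequence.

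\begin{lemma}\label{L:exact}
Let $S$ be a commutative $R$-algebra on which $x,y$ is a regular sequence. Let $\overline R$ be the image of $R$ in $S$, let $A\subseteq\overline R$ be a subring, and let $\Gamma$ be a finitely generated $A$-algebra. Form $F$ and $G$ for $\Lambda=\Gamma\otimes_A\overline R$, using generators from $\Gamma$. Then $L\mapsto F(L\otimes_AS)$ and $L'\mapsto G(L'\otimes_AS)$ preserve short exact sequences of $\Gamma$-modules which are free over $A$.
\end{lemma}
\begin{proof}
By symmetry it is enough to treat $F$. Let the polynomial ring $B=A[X,Y]$ act on $S$ through $x$ and $y$. Let $F_0L$ be the result of Definition~\ref{D:FG} over $B$, applied to the $\Gamma[X,Y]$-module $L[X,Y]$. As the definition is by a cokernel, $F(L\otimes_AS)\cong F_0L\otimes_BS$.

The $B$-module $F_0L$ is $\Zbb^2$-graded and lives in the degrees of the monomials $X^{-a}Y^b$ with $a>0$ and $b\geq0$. If $n^2\leq b<(n+1)^2$, its component in this degree is
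\[
0\ \text{ if }a\leq n^2,\qquad L\ \text{ if }n^2<a\leq(n+1)^2,\qquad L\oplus L\ \text{ if }a>(n+1)^2,
\]
naturally in $L$. Hence $F_0$ is exact.

For each $a_0$, the components with $a\leq a_0$ form a submodule in which only finitely many components are non-zero. So if $L$ is $A$-free, then $F_0L$ is a union of modules with finite filtrations by direct sums of copies of $B/(X,Y)$. The module $\Tor_1^B(B/(X,Y),S)$ is the first Koszul homology of $x,y$ on $S$, which vanishes. Thus $\Tor_1^B(F_0L,S)=0$, and the claim follows.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{T:main}
Let $R$ be a commutative noetherian ring of Krull dimension at least two.
\begin{enumerate}
\item[(i)] There is a field $K$ such that $\tors\Delta$ is a complete subquotient of $\LT(R)$ for every finite-dimensional $K$-algebra $\Delta$. One can always take for $K$ a suitable prime field, and if $R$ contains a field, one can take any subfield of $R$.
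\item[(ii)] There are at least $2^{2^{\aleph_0}}$ $\Tor$-pairs over $R$, and exactly that many if $R$ is countable.
\item[(iii)] There is a pure-injective $R$-module $P$ such that ${}^{\perp_1}P$ is not a constituent of a $\Tor$-pair.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose a prime $\pp$ of height two and $x,y\in\pp$ which form a system of parameters of $R_\pp$. Then $H(R)\neq0$, as $H(R)_\pp\neq0$.

(i) Let $S$ be the normalisation of a two-dimensional quotient domain of the completion of $R_\pp$. It is module-finite over that quotient, and it is a two-dimensional normal local domain. Thus $S$ is Cohen--Macaulay, and its system of parameters $x,y$ is a regular sequence. Let $A\subseteq\overline R$ be either the prime ring of $\overline R$ or the image of a subfield of $R$. This is a principal ideal domain; let $K$ be its field of fractions.

Put $E=H(S\otimes_RS)\cong H(S)\otimes_RS$. Multiplication induces a surjection $E\to H(S)$, so $E\neq0$. For $0\neq c\in A$ we have $H(S)/cH(S)\cong H(S/cS)=0$, since $\dim S/cS\leq1$. Hence $E$ is a divisible $A$-module. It follows that, for a finitely generated $A$-module $Q$,
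\begin{equation}\label{e:rank}
Q\otimes_AE=0\iff Q\otimes_AK=0.
\end{equation}

Choose an $A$-order $\Gamma$ in $\Delta$, that is, an $A$-subalgebra which is finitely generated as an $A$-module and spans $\Delta$ over $K$. A \emph{lattice} in a finite-dimensional $\Delta$-module is a finitely generated $\Gamma$-submodule which spans it over $K$. Lattices exist and are $A$-free. With $F$ and $G$ as in Lemma~\ref{L:exact}, let
\begin{align*}
\Phi(X)&=\{F(L\otimes_AS)\mid L\text{ a lattice in }X\},\\
\Psi(Y)&=\{G(L'\otimes_AS)\mid L'\text{ a lattice in }DY\}.
\end{align*}
Theorem~\ref{T:formula} gives
\[
\Tor_1^R\big(F(L\otimes_AS),G(L'\otimes_AS)\big)\cong(L\otimes_\Gamma L')\otimes_AE.
\]
By \eqref{e:rank}, this vanishes exactly when $X\otimes_\Delta DY=0$, that is, when $\Hom_\Delta(X,Y)=0$. This is condition (a) of Lemma~\ref{L:transfer}. In a short exact sequence of $\Delta$-modules, a lattice in the middle term induces lattices in the outer terms, by intersection and projection. Condition (b) therefore follows from Lemma~\ref{L:exact}, and Lemma~\ref{L:transfer} proves (i).

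(ii) Let $\Xi$ be the Cantor set and let $\Lambda$ be the algebra of locally constant functions $\Xi\to R$. It is generated by the countably many characteristic functions $e_U$ of clopen sets $U$. For $\xi\in\Xi$, let $R_\xi=\varinjlim_{U\ni\xi}e_U\Lambda$, which is $R$ with $\Lambda$ acting by evaluation at $\xi$. The product $R_\xi\otimes_\Lambda R_\eta$ is $R$ if $\xi=\eta$ and is zero otherwise. By Theorem~\ref{T:formula},
\begin{equation}\label{e:orthogonal}
\Tor_1^R(FR_\xi,GR_\eta)\cong\begin{cases}H(R)&\text{if }\xi=\eta,\\0&\text{if }\xi\neq\eta.\end{cases}
\end{equation}
Distinct subsets $Z\subseteq\Xi$ therefore give sets $\{FR_\xi\mid\xi\in Z\}$ which generate distinct $\Tor$-pairs. For countable $R$, the upper bound $2^{2^{\aleph_0}}$ is \cite[Corollary 6.24]{GT12}.

(iii) Keep the algebra $\Lambda$ from (ii). Let $J$ be the injective envelope over $\Lambda$ of $H(\Lambda)$, which is the module of locally constant functions $\Xi\to H(R)$. By functoriality $G\Lambda$ is a $\Lambda$-module, and $P=\Hom_\Lambda(G\Lambda,J)$ is a pure-injective $R$-module. Theorem~\ref{T:formula}, with its naturality in $N$, and \eqref{e:duality} give
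\[
\Ext^1_R(FM,P)\cong\Hom_\Lambda(H(M),J)
\]
for every $\Lambda$-module $M$. In particular $F\Lambda\notin{}^{\perp_1}P$. On the other hand, the image of a non-zero map $H(R_\xi)\to J$ would meet $H(\Lambda)$, and so would contain a non-zero locally constant function supported at the single point $\xi$. As $\Xi$ has no isolated points, $FR_\xi\in{}^{\perp_1}P$ for every $\xi$.

It remains to show that a constituent of a $\Tor$-pair which contains all $FR_\xi$ also contains $F\Lambda$. Let $Y$ be an $R$-module with $\Tor_1^R(FR_\xi,Y)=0$ for all $\xi$, and consider the $\Lambda$-module $Q=\Tor_1^R(F\Lambda,Y)$. Since $F$ and $\Tor$ preserve direct limits,
\[
\varinjlim_{U\ni\xi}e_UQ\cong\Tor_1^R(FR_\xi,Y)=0.
\]
Thus, given $q\in Q$, every point of $\Xi$ has a clopen neighbourhood $U$ with $e_Uq=0$. Finitely many of these cover $\Xi$, so $q=0$.
\end{proof}

\begin{rmk}\label{R:modular}
For the path algebra $\Delta$ of the quiver $\bullet\to\bullet$, the lattice $\tors\Delta$ is the pentagon. Modularity passes to sublattices and homomorphic images, so $\LT(R)$ is not modular when $\dim R\geq2$. In particular it is not isomorphic to the lattice of subsets of any set, nor to a sublattice of the integer-valued functions on any set. Enlarging the spectrum cannot therefore extend the classification in \cite{HHLG24} to all $\Tor$-pairs in the same form.
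\end{rmk}

\section{The normal case}\label{s:normal}

A normal noetherian ring of dimension at most one is regular. For normal rings, Theorem~\ref{T:main} therefore applies exactly where the known classification stops.

\begin{cor}\label{C:normal}
The following are equivalent for a normal commutative noetherian ring $R$.
\begin{enumerate}
\item[(i)] $\dim R\leq1$.
\item[(ii)] $\LT(R)$ is isomorphic to the lattice of sets of height one primes.
\item[(iii)] $\LT(R)$ is modular.
\item[(iv)] Every cotorsion pair cogenerated by pure-injective modules comes from a $\Tor$-pair.
\item[(v)] Every $\Tor$-pair is hereditary.
\end{enumerate}
\end{cor}
\begin{proof}
If (i) holds, then $R$ is a hereditary ring, so all $\Tor$-pairs and cotorsion pairs are hereditary. By \cite[Theorem 5.3]{HHLG24}, the $\Tor$-pairs, as well as the cotorsion pairs in (iv), are then classified by the functions $\phi$ on the spectrum with $0\leq\phi(\pp)\leq\depth R_\pp$. This gives (ii), (iv) and (v), and (ii) implies (iii).

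If $\dim R\geq2$, then (iii) and (iv) fail by Remark~\ref{R:modular} and Theorem~\ref{T:main}. To see that (v) fails, choose $\xi\neq\eta$ as in \eqref{e:orthogonal} and put $X=(FR_\xi)_\pp$ and $Y=(GR_\eta)_\pp$. These modules are non-zero by \eqref{e:orthogonal}, and $\Tor_1^R(X,Y)=0$. Also $X\otimes_RY=0$, because $X$ is $x$-divisible and $Y$ is $x$-torsion.

If (v) held, we would get $X\otimes^{\mathbf L}_RY=0$. The K\"unneth formula over the residue field $k(\pp)$ would then show that one of the two modules, say $X$, satisfies $X\otimes^{\mathbf L}_Rk(\pp)=0$. The Koszul complex of $x,y$ over $R_\pp$ has homology of finite length, so all Koszul homology of $x,y$ on $X$ would vanish. This is impossible, since $X$ contains a non-zero element killed by $x$ and $y$.
\end{proof}

\section{Finitely generated modules}\label{s:fg}

The functors of Section~\ref{s:main} produce infinitely generated modules. With two more variables, the generators of the $\Tor$-pairs can be taken finitely generated. This contrasts with the classification of resolving subcategories of modules of finite projective dimension in \cite{DT15}. For earlier work on subcategories which are only closed under extensions, see \cite{Tak11,IT25}.

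\begin{theorem}\label{T:fg}
Let $R$ be a commutative noetherian algebra over a field $k$, and suppose that $\depth R_\pp\geq4$ for some prime $\pp$. There is a non-zero $R$-module $B$ with the following property. For each finitely generated $k$-algebra $\Lambda$ there are exact functors $F'$ and $G'$, from right and from left $\Lambda$-modules to $R$-modules, such that $F'M$ is finitely generated whenever $\dim_kM<\infty$, and
\[
\Tor_1^R(F'M,G'N)\cong(M\otimes_\Lambda N)\otimes_kB.
\]
Consequently, $\tors\Delta$ is a complete subquotient of $\LF(R)$ for every finite-dimensional $k$-algebra $\Delta$.
\end{theorem}
\begin{proof}
Use the notation of \S\ref{ss:graphs} over $k$, with $I$ finite and relabelled as $\{1,\dots,n\}$. Unadorned tensor products are over $k$. Choose $x_1,\dots,x_4\in\pp$ forming a regular sequence on $R_\pp$, and put
\[
\fa=(x_1,x_2,x_3,x_4),\quad \fb_i=(x_1-x_3^i,\,x_2-x_4^i),\quad B=R_\pp/\fa R_\pp,\quad B_i=R_\pp/\fb_iR_\pp.
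\]
The two generators of $\fb_i$, followed by $x_3,x_4$, generate $\fa$ and hence form a regular sequence on $R_\pp$. For $i\neq j$, the ideals $\fb_i+\fb_j$ and $\fa$ have the same radical in $R_\pp$.

Define $F'M$ by the exact sequence
\begin{equation}\label{e:Fprime}
0\to F'M\to\bigoplus_iV_i\otimes R/\fb_i\to V\otimes R/\fa\to0.
\end{equation}
The last two terms are exact functors of $M$, so $F'$ is exact. The assertion about finite generation is clear.

Let $C_i$ be the extended \v{C}ech complex of $R_\pp$ on the two generators of $\fb_i$. Let $C$ be the tensor product of the $C_i$ over $R_\pp$, with its projections $C\to C_i$. On $R_\pp$-modules, $C_i$ and $C$ compute local cohomology with respect to $\fb_i$ and $\fa$. Define $W$ by the exact sequence $0\to W\to\bigoplus_iV'_i\to V'\to0$, and put
\[
Y=\mathsf{Cone}\Big(W\otimes C\to\bigoplus_iV'_i\otimes C_i\Big),\qquad G'N=\Coker(Y^1\to Y^2).
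\]
We have $H^t(C_i)=0$ for $t\leq1$ and $H^t(C)=0$ for $t\leq3$, so $H^t(Y)=0$ for $t\leq1$. The terms of $Y$ in degrees at most two thus form a flat resolution of $G'N$. They are exact functors of $N$, so $G'$ is exact. Moreover, with $X=(F'M)_\pp$, we have $\Tor_1^R(F'M,G'N)\cong H^1(X\otimes_RY)$. This group fits into the exact sequence
\begin{multline*}
H^1_\fa(X)\otimes W\xrightarrow{\ \alpha\ }\bigoplus_iH^1_{\fb_i}(X)\otimes V'_i\to H^1(X\otimes_RY)\\
\to H^2_\fa(X)\otimes W\xrightarrow{\ \beta\ }\bigoplus_iH^2_{\fb_i}(X)\otimes V'_i.
\end{multline*}

Now $H^t_\fa(B_j)=0$ for $t\leq1$, and $H^t_\fa(B_j)\cong H^t_{\fb_i}(B_j)$ for $i\neq j$ and all $t$. The module $B_i$ is killed by $\fb_i$, and $B$ is killed by $\fa$. Hence \eqref{e:Fprime} yields
\begin{align*}
H^1_\fa(X)&\cong V\otimes B,& H^2_\fa(X)&\cong\bigoplus_jV_j\otimes H^2_\fa(B_j),\\
H^1_{\fb_i}(X)&\cong(V/V_i)\otimes B,& H^2_{\fb_i}(X)&\cong\bigoplus_{j\neq i}V_j\otimes H^2_\fa(B_j),
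\end{align*}
and the maps from the first row to the second are the projections. For each $j$ the map $W\to\bigoplus_{i\neq j}V'_i$ is injective, because $V'_j\to V'$ is. So $\beta$ is injective. The cokernel of $V\otimes W\to\bigoplus_iV\otimes V'_i$ is $V\otimes V'$, whence
\[
\Coker\alpha\cong\Big((V\otimes V')\Big/\sum_iV_i\otimes V'_i\Big)\otimes B.
\]
Lemma~\ref{L:graphs} gives the formula. For the last assertion, take $\Lambda=\Delta$ and apply Lemma~\ref{L:transfer} with $\Phi(M)=\{F'M\}$ and $\Psi(M)=\{G'(DM)\}$.
\end{proof}

\section{The cocountable type}\label{s:countable}

In this section $R$ is an arbitrary ring. Until Theorem~\ref{T:definable}, we fix a definable class $\Dcal$ of left $R$-modules which contains $R$ and is closed under extensions. It then contains all projective modules.

Call a map $f\colon A\to B$ \emph{null} if $df$ factors through a projective module for every map $d\colon B\to D$ with $D\in\Dcal$. Composing a null map with any map, on either side, gives a null map. We show that the null maps between finitely presented modules determine $\Dcal$ and form an idempotent ideal. Both proofs use the following two constructions.

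First, given a module $B$, choose a $\Dcal$-preenvelope $u\colon B\to D_B$ and an epimorphism $p\colon P\to D_B$ with $P$ projective. Form the exact sequence
\begin{equation}\label{e:cone}
0\to K\to B\oplus P\xrightarrow{(u,p)}D_B\to0.
\end{equation}
The projection $\kappa\colon K\to B$ is null, because $u\kappa$ factors through $P$.

Second, write $K=\varinjlim K_\alpha$ with all $K_\alpha$ finitely presented, with transition maps $\varphi_{\beta\alpha}$ and colimit maps $\varphi_\alpha$. For a family of modules $(X_\alpha)$ on the same directed set, let
\[
X^*=\varinjlim_\alpha\prod_{\beta\geq\alpha}X_\beta
\]
be its reduced product. It lies in $\Dcal$ if all $X_\alpha$ do. Any family of maps $a_\alpha\colon K_\alpha\to X_\alpha$, compatible or not, induces a map $a^*\colon K\to X^*$, given on $K_\alpha$ by $(a_\beta\varphi_{\beta\alpha})_{\beta\geq\alpha}$. A map from a finitely presented module to $X^*$ lifts to one of the products, and two such lifts agree at a later stage.

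\begin{prop}\label{P:detect}
If $N\notin\Dcal$, then there is a null map $f\colon A\to B$ between finitely presented modules, and a map $g\colon B\to N$, such that $gf$ does not factor through a projective module.
\end{prop}
\begin{proof}
Let $\Hcal$ be as in \S\ref{ss:definable}. There are $h\colon B\to B'$ in $\Hcal$ and $g\colon B\to N$ which does not extend along $h$. Form \eqref{e:cone} for $B$. The maps $\kappa\varphi_\alpha\colon K_\alpha\to B$ are null, and we claim that one of them can serve as $f$.

Otherwise $g\kappa\varphi_\alpha=b_\alpha a_\alpha$ for all $\alpha$, with $a_\alpha\colon K_\alpha\to Q_\alpha$, $b_\alpha\colon Q_\alpha\to N$ and $Q_\alpha$ projective. Let $N^*$ be the reduced product of the constant family $N$, with diagonal map $\delta\colon N\to N^*$. The $b_\alpha$ induce a map $b\colon Q^*\to N^*$ with $ba^*=\delta g\kappa$.

Push out \eqref{e:cone} along $a^*\colon K\to Q^*$. The new middle term $E$ is an extension of $D_B$ by $Q^*$, so $E\in\Dcal$. The maps $(\delta g,0)\colon B\oplus P\to N^*$ and $b$ agree on $K$, and therefore $\delta g$ factors through a map $B\to E$. The latter extends along $h$, since $E\in\Dcal$. Hence $\delta g$ extends along $h$. As $B$ and $B'$ are finitely presented, this extension is already defined in one of the products of copies of $N$. Any of its components extends $g$ along $h$, a contradiction.
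\end{proof}

\begin{prop}\label{P:idempotent}
Every null map $f\colon A\to B$ between finitely presented modules is a composite of two null maps through a finitely presented module.
\end{prop}
\begin{proof}
We first find a null map $g\colon A\to K$ with $\kappa g=f$. Push out \eqref{e:cone} along a $\Dcal$-preenvelope $v\colon K\to D_K$. We obtain an exact sequence
\[
0\to D_K\xrightarrow{\ j\ }E\xrightarrow{\ q\ }D_B\to0
\]
with $E\in\Dcal$, and a map $w=(w_B,w_P)\colon B\oplus P\to E$ with $qw=(u,p)$ and $w|_K=jv$. Choose an epimorphism $p'\colon P'\to D_K$ with $P'$ projective. Then $(w_P,jp')\colon P\oplus P'\to E$ is an epimorphism. As $f$ is null, $w_Bf$ factors through a projective module and so lifts along this epimorphism. Thus there are $t\colon A\to P$ and $t'\colon A\to P'$ with
\[
w_Bf+w_Pt=jp't'.
\]
Applying $q$ gives $uf+pt=0$, so $g=(f,t)$ maps $A$ into $K$, and $\kappa g=f$. The displayed equation now reads $jvg=jp't'$, whence $vg=p't'$. Since $v$ is a preenvelope, $g$ is null.

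As $A$ is finitely presented, after passing to a final segment of the index set we can lift $g$ to a compatible family $g_\alpha\colon A\to K_\alpha$. Suppose that no $g_\alpha$ is null. Choose $d_\alpha\colon K_\alpha\to D_\alpha$ with $D_\alpha\in\Dcal$ such that $d_\alpha g_\alpha$ does not factor through a projective module. Since $D^*\in\Dcal$, the map $d^*g\colon A\to D^*$ factors through a projective module, and hence through a finitely generated free module $Q$. This factorisation holds at some stage $\alpha$, that is, $(d_\beta g_\beta)_{\beta\geq\alpha}$ factors through $Q$. Its component at $\alpha$ contradicts the choice of $d_\alpha$. So some $g_\alpha$ is null, and $f=(\kappa\varphi_\alpha)g_\alpha$ is the required factorisation.
\end{proof}

\begin{theorem}\label{T:definable}
Let $R$ be a ring. The following are equivalent for a definable class $\Dcal$ of left $R$-modules.
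\begin{enumerate}
\item[(i)] $\Dcal$ contains $R$ and is closed under extensions.
\item[(ii)] $\Dcal=\Scal^{\top_1}$ for a set $\Scal$ of at most $|R|+\aleph_0$ countably presented right modules.
\item[(iii)] $\Dcal$ is a constituent of a $\Tor$-pair.
\item[(iv)] $\Dcal$ is the left-hand class of a cotorsion pair cogenerated by pure-injective modules.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) $\Rightarrow$ (i) are immediate from Section~\ref{s:background}. Assume (i), and let $f\colon A\to B_0$ be a null map between finitely presented modules. Put $e_0=f$. By Proposition~\ref{P:idempotent} we can recursively factor $e_{n-1}=f_ne_n$, where $e_n\colon A\to B_n$ and $f_n\colon B_n\to B_{n-1}$ are null and $B_n$ is finitely presented. Then
\begin{equation}\label{e:tower}
f=f_1f_2\cdots f_ne_n\qquad\text{for all }n.
\end{equation}
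Lift the $f_n$ to morphisms of finite projective presentations and take transposes. This gives a direct system $\Tr B_0\to\Tr B_1\to\cdots$, whose limit $S_f$ is countably presented. By \eqref{e:transpose},
\[
\Tor_1^R(S_f,N)\cong\varinjlim_n\sHom_R(B_n,N),
\]
with transition maps given by composition with the $f_n$.

If $N\in\Dcal$, then all transition maps are zero, so $\Tor_1^R(S_f,N)=0$. If $g\colon B_0\to N$ is such that $gf$ does not factor through a projective module, then by \eqref{e:tower} neither does any $gf_1\cdots f_n$. In that case $g$ defines a non-zero element of $\Tor_1^R(S_f,N)$.

Let $\Scal$ consist of one module $S_f$ for each isomorphism class of null maps between finitely presented modules. There are at most $|R|+\aleph_0$ of these, and Proposition~\ref{P:detect} shows that $\Scal^{\top_1}=\Dcal$.
\end{proof}

\begin{cor}\label{C:cotilting}
Over any ring, every $n$-cotilting class $\Ccal$ is of cocountable type. More precisely, $\Ccal=\Scal^\top$ for a set $\Scal$ of countably presented modules of flat dimension at most $n$, and $({}^\top\Ccal,\Ccal)^\top$ is a hereditary $\Tor$-pair.
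\end{cor}
\begin{proof}
By Theorem~\ref{T:definable}, $\Ccal=\Scal^{\top_1}$ with $\Scal$ a set of countably presented modules. Since $\Ccal$ is closed under syzygies, dimension shifting gives ${}^{\top_1}\Ccal={}^\top\Ccal$. Hence the $\Tor$-pair is hereditary and $\Ccal=\Scal^\top$. Since $\Ccal$ contains all $n$-th syzygies, $\Tor_{n+1}^R(S,-)=0$ for each $S\in\Scal$.
\end{proof}

By the example of Bazzoni \cite[Proposition 4.5]{Baz07}, ``countably'' cannot be replaced by ``finitely'' here. Theorem~\ref{T:main}(iii) shows that definability is needed for the implication (iv) $\Rightarrow$ (iii) of Theorem~\ref{T:definable}. We finish by showing that, over general rings, it is also needed for hereditary cotorsion pairs. This answers the questions in \cite[Remarks 2.4 and 3.8]{HHLG24} negatively for commutative rings in general. The example adapts an idea of Stevenson \cite{Ste14}.

\begin{ex}
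Let $B$ be the ring of locally constant functions from the Cantor set to a field, and let $J$ be the injective envelope of $B$. Put $R=B[t]$, and view $B$ and $J$ as $R$-modules on which $t$ acts as zero. By \eqref{e:duality}, $J$ is a pure-injective $R$-module of injective dimension at most one, and
\[
{}^\perp J=\{X\mid\Hom_B((0:_Xt),J)=0\}.
\]
In particular $B\notin{}^\perp J$. For a maximal ideal $\mm$ of $R$, the localisation $B_\mm$ is zero or a simple $B$-module. As $B$ has zero socle, so has $J$, and thus $B_\mm\in{}^\perp J$.

A constituent of a $\Tor$-pair over a commutative ring contains a module as soon as it contains all its localisations at maximal ideals. So the hereditary cotorsion pair cogenerated by $J$ does not come from a $\Tor$-pair. Moreover, every colocalisation $\Hom_R(R_\mm,J)\cong\Hom_B(B_\mm,J)$ is zero, so the colocalisations of $J$ do not determine ${}^\perp J$.
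\end{ex}

\end{document}
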